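\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}

\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\title{An Ascending Auction to Find an Approximate\\ Competitive Equilibrium for Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Competitive equilibrium with equal income (CEEI)} is a standard rule for dividing chores fairly and efficiently. Boodaghians, Chaudhury and Mehta gave an FPTAS for an $\eps$-approximate CEEI when disutilities are convex, 1-homogeneous, and accessed through an oracle. Their algorithm solves a convex program approximately in each iteration, and much of their proof is spent on the resulting errors.

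We give a short, elementary proof of their theorem by means of an \emph{ascending auction}. Each chore is split among the agents according to their asking prices, and an overloaded agent raises her asks along the gradient of her disutility. Termination follows by differentiating a power mean. The proof uses no optimization subroutine, duality or separation theorem, or characterization of equilibria as KKT points. The auction outputs the prices explicitly and allocates every chore exactly. For linear disutilities, one final quadratic program makes every bundle exactly optimal, which recovers their stronger guarantee for that case.
\end{abstract}

\section{Introduction}

A group that has to share unpleasant work can do so through a market: put a price on each chore, require everybody to earn the same amount, and let each agent earn it in the way she dislikes least. If all the work gets done, the outcome is a \emph{competitive equilibrium with equal income (CEEI)}, and it is envy-free and Pareto-optimal. Bogomolnaia et al.~\cite{BMSY17} identified these equilibria with the critical points of the product of disutilities at which no disutility vanishes. Unlike equilibria for goods, they can form a disconnected set, even for linear disutilities.

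Boodaghians, Chaudhury and Mehta~\cite{BCM22} nevertheless obtained an FPTAS for well-behaved convex, 1-homogeneous disutilities. Their exterior-point method repeatedly projects onto the set of feasible disutility profiles. For non-linear disutilities the projections are inexact, so the analysis has to control approximate supporting hyperplanes, two stopping rules, and over- and under-allocation. Prices are then obtained from a separation argument. Simpler algorithms have been found since, but to our knowledge their polynomial guarantees cover only special families, chiefly linear disutilities (see Section~\ref{sec:related}).

In this paper we prove the general theorem with a single loop of explicit arithmetic updates. The complete proof, including bit complexity, is in Sections~\ref{sec:prelim} and~\ref{sec:general}.

\subsection{Model and Our Results}\label{sec:model}

There are $n$ agents and $m$ divisible chores, each in unit supply. A \emph{bundle} is a vector $\bm y\in\R^m_{\ge0}$, and the set of feasible allocations is
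\[
\F:=\Big\{\bm x=(\bm x_1,\dots,\bm x_n)\in\R^{nm}_{\ge0}\ \Big|\ \textstyle\sum_i x_{ij}=1\text{ for all }j\Big\}.
\]
Agent $i$ has a convex, non-decreasing disutility function $D_i:\R^m_{\ge0}\to\R_{\ge0}$ that is 1-homogeneous: $D_i(t\bm y)=tD_i(\bm y)$ for $t\ge0$. As in~\cite{BCM22}, it is \emph{$L$-well-behaved} if $D_i(\bm y+t\bm e_j)-D_i(\bm y)\ge t/L$ and $|D_i(\bm y)-D_i(\bm y')|\le L\|\bm y-\bm y'\|_2$ for all bundles $\bm y,\bm y'$, all $j$, and all $t\ge0$. Since $D_i(\bm 0)=0$, this implies
\begin{equation}\label{eq:L}
\|\bm y\|_1/L\ \le\ D_i(\bm y)\ \le\ L\|\bm y\|_1\qquad\text{for all bundles }\bm y,
\end{equation}
which is all that we use of the assumption.

\begin{definition}[\cite{BCM22}]\label{def:ceei}
An allocation $\bm x$ and prices $\bm p$ form an \emph{$\eps$-CEEI} if
\begin{enumerate}\itemsep0pt
\item[(1)] $(1-\eps)\ip{\bm p,\bm x_i}\le\ip{\bm p,\bm x_{i'}}$ for all agents $i,i'$;
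\item[(2)] $(1-\eps)D_i(\bm x_i)\le D_i(\bm y)$ for every agent $i$ and every bundle $\bm y$ with $\ip{\bm p,\bm y}\ge\ip{\bm p,\bm x_i}$;
\item[(3)] $1-\eps\le\sum_i x_{ij}\le1+\eps$ for every chore $j$.
\end{enumerate}
A condition holds \emph{exactly} if it holds with $\eps=0$.
\end{definition}

The following is the main theorem of~\cite{BCM22}. We prove it as Theorem~\ref{thm:main}, where in addition condition~(3) holds exactly.

\begin{theorem*}
Let $D_1,\dots,D_n$ be convex, 1-homogeneous and $L$-well-behaved, with an oracle for their values and partial derivatives. Then an $\eps$-CEEI can be computed in time polynomial in $n$, $m$, $1/\eps$ and $\log L$.
\end{theorem*}

Their stronger result for linear disutilities follows as Theorem~\ref{thm:linear}.

\begin{theorem*}
If $D_i(\bm y)=\sum_jD_{ij}y_j$ with rational $D_{ij}>0$, then an $\eps$-CEEI in which (2) and (3) hold exactly can be computed in time polynomial in $1/\eps$ and the size of the input.
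\end{theorem*}

\subsection{Overview of the Algorithm and Analysis}

Agent $i$ has a \emph{wage} $w_i$, the money that she wants per unit of disutility, and an \emph{ask} $q_{ij}$ for each chore $j$. Her asks never overstate her cost, meaning that $\ip{\bm q_i,\bm y}\le w_iD_i(\bm y)$ for all bundles $\bm y$. The price of a chore is its lowest ask, and the chore is split so that nearly all of it goes to agents whose asks are close to the lowest. If no agent's cost $w_iD_i(\bm x_i)$ is noticeably above the average earning, then we have an approximate CEEI (Lemma~\ref{lem:balanced}).

Otherwise an overloaded agent adds a small amount $s$ to her wage, and adds $s\nabla D_i(\bm x_i)$ to her asks. A smoothed version $\Phi$ of the sum of the prices then rises by about $sD_i(\bm x_i)$. Since her cost exceeds a $1/n$ share of that sum, $n\ln\Phi$ rises faster than $\sum_i\ln w_i$, by a factor $1+\delta$ (Lemma~\ref{lem:progress}). This cannot last long, because $\Phi$ is at most a fixed multiple of the smallest wage (Lemma~\ref{lem:count}).

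\subsection{Organization}

Section~\ref{sec:related} discusses earlier work and the ideas that we borrow, and Section~\ref{sec:prelim} records one fact about gradients. Section~\ref{sec:general} proves the main theorem. The linear case is derived from it in Section~\ref{sec:linear}. Section~\ref{sec:ext} contains two extensions, which neither theorem needs.

\section{Related Work}\label{sec:related}

For linear disutilities, the method of~\cite{BCM22} was followed by a combinatorial FPTAS~\cite{CGMM22}, by the greedy Frank--Wolfe method of Chaudhury, Kroer, Mehta and Nan~\cite{CKMN24}, which solves a linear program in each iteration, and by flow-based schemes that allow earning limits~\cite{Mur26,QFLLC26}. Chen, Jiang and So~\cite{CJS24} avoid subproblems in the linear case. They smooth each agent's choice of chores, and run gradient descent on the log-prices together with a rounding procedure. Exact equilibria of linear Fisher markets with chores are CLS-complete to compute~\cite{KMN26,LMTYZ26}. The dual program of~\cite{CKMN24} has been extended to general convex, 1-homogeneous disutilities~\cite{TZ25,CKMN25}. T\^atonnement dynamics converge asymptotically in that generality, with rates known for CES disutilities~\cite{CKMN25,CKMN26}.

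The works closest to ours are~\cite{CKMN24,CJS24}. Our wages correspond to the dual variables of~\cite{CKMN24}, and $n\ln\Phi-\sum_i\ln w_i$ is a smoothing of their objective, in the scale-free form of~\cite{CJS24}. That this objective is bounded was observed in~\cite{CKMN24}. The underlying idea of increasing the Nash product outside the feasible region is from~\cite{BCM22}. Using a soft minimum, with steps sized so that some quantity grows by a fixed factor, comes from the packing and covering algorithms of Garg and K\"onemann~\cite{GK07} and Young~\cite{You01}. Summing past gradients into a linear lower bound is the idea of dual averaging~\cite{Nes09}, and ascending auctions for markets of goods were studied by Garg and Kapoor~\cite{GKa06}. What we add is one update that builds these lower bounds and adjusts the wages at the same time, so that no inner problem is left to solve. The gain is in simplicity: our iteration bound grows as $\eps^{-3}$, against $\eps^{-2}$ in~\cite{BCM22,CKMN24}.

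\section{Preliminaries}\label{sec:prelim}

After increasing $L$ and decreasing $\eps$ if necessary, we assume that $L$ and $1/\eps$ are positive integers. We fix
\[
\delta:=\frac{\eps}{8n},\qquad r:=\frac{\lceil\log_2(2n)\rceil}{\delta},\qquad \theta:=\frac{\delta}{2(r+2)} .
\]
Then $1/\delta$ and $r$ are integers. Since $e^{t/2}\le2^t\le1+t$ for $t\in[0,1]$, we have
\begin{equation}\label{eq:par}
n^{1/r}\le1+\delta,\qquad(1+\theta)^{r+2}\le1+\delta,\qquad(1+\delta)^4\le1+\eps/n .
\end{equation}

The oracle will be queried only at strictly positive bundles, where the vector of partial derivatives of a convex function is a subgradient. (If $D_i$ is not differentiable there, any subgradient will do.) Call $\bm g\in\R^m_{\ge0}$ a \emph{$\delta$-tangent} of $D_i$ at a bundle $\bm x_i$ if
\begin{equation}\label{eq:tangent}
\ip{\bm g,\bm y}\le D_i(\bm y)\ \text{ for all bundles }\bm y,\qquad\text{and}\qquad D_i(\bm x_i)\le(1+\delta)\ip{\bm g,\bm x_i}.
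\end{equation}
An exact gradient qualifies. The slack only serves to let us round it.

\begin{claim}\label{claim:tangent}
At any strictly positive bundle $\bm x_i$, the oracle yields a $\delta$-tangent whose entries are integer multiples of $\delta/(4L)$.
\end{claim}

\begin{proof}
Let $\bm h$ be the subgradient, so $D_i(\bm y)\ge D_i(\bm x_i)+\ip{\bm h,\bm y-\bm x_i}$ for all bundles $\bm y$. Taking $\bm y=\bm 0$ and $\bm y=2\bm x_i$ gives $\ip{\bm h,\bm x_i}=D_i(\bm x_i)$, and hence $\ip{\bm h,\bm y}\le D_i(\bm y)$ for all $\bm y$. Taking $\bm y=\bm x_i-x_{ij}\bm e_j$ gives $h_j\ge0$, by monotonicity. Round each entry of $\bm h$ down to a multiple of $\delta/(4L)$, obtaining $\bm g$. Then $\bm 0\le\bm g\le\bm h$ and $\|\bm h-\bm g\|_\infty\le\delta/(2L)$. (These two properties can also be ensured if $\bm h$ is known only to within $\delta/(8L)$ per entry.) The first part of~\eqref{eq:tangent} follows from $\bm g\le\bm h$. For the second, \eqref{eq:L} gives
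\[
\ip{\bm g,\bm x_i}\ \ge\ D_i(\bm x_i)-\frac{\delta}{2L}\|\bm x_i\|_1\ \ge\ \Big(1-\frac\delta2\Big)D_i(\bm x_i)\ \ge\ \frac{D_i(\bm x_i)}{1+\delta}.\qedhere
\]
\end{proof}

\section{Polynomial-Time Auction for 1-Homogeneous Disutilities}\label{sec:general}

\subsection{Balanced Costs Suffice to get Approximate CEEI}

\begin{definition}\label{def:balanced}
Let $\bm x\in\F$, $\bm p\in\R^m_{>0}$ and $\bm w\in\R^n_{>0}$, and let $b:=\frac1n\sum_jp_j$ be the average earning. The triple $(\bm x,\bm p,\bm w)$ is \emph{$\eps$-balanced} if, for every agent $i$,
\begin{enumerate}\itemsep0pt
\item[(B1)] $\ip{\bm p,\bm y}\le w_iD_i(\bm y)$ for all bundles $\bm y$, and
\item[(B2)] $w_iD_i(\bm x_i)\le(1+\eps/n)\,b$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:balanced}
If $(\bm x,\bm p,\bm w)$ is $\eps$-balanced, then $(\bm x,\bm p)$ is an $\eps$-CEEI in which (3) holds exactly.
\end{lemma}

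\begin{proof}
Condition~(3) holds exactly because $\bm x\in\F$. Put $B:=(1+\eps/n)b$. The $n$ numbers $B-\ip{\bm p,\bm x_i}$ are non-negative by (B1) and (B2), and their sum is $nB-nb=\eps b\le\eps B$. Therefore
\[
(1-\eps)B\ \le\ \ip{\bm p,\bm x_i}\ \le\ w_iD_i(\bm x_i)\ \le\ B\qquad\text{for all }i,
\]
which gives~(1). If $\ip{\bm p,\bm y}\ge\ip{\bm p,\bm x_i}$, then $w_iD_i(\bm y)\ge\ip{\bm p,\bm y}\ge(1-\eps)B\ge(1-\eps)w_iD_i(\bm x_i)$, which gives~(2).
\end{proof}

\subsection{The Auction, and its Convergence}

\begin{algorithm}[H]
\caption{Finding an $\eps$-Balanced Triple}\label{alg}
\begin{algorithmic}[1]
\State \textbf{Set} $w_i\gets1$ and $q_{ij}\gets1/L$ for all $i,j$
\While{\textbf{true}}
\State \textbf{Set} $p_j\gets\min_iq_{ij}$ for all $j$, and $b\gets\frac1n\sum_jp_j$
\State \textbf{Set} $x_{ij}\gets q_{ij}^{-(r+1)}\big/\sum_kq_{kj}^{-(r+1)}$ for all $i,j$\label{line:x}
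\State Let $\bm g_i$ be the $\delta$-tangent of $D_i$ at $\bm x_i$ from Claim~\ref{claim:tangent}, for all $i$
\If{some agent $i$ has $w_i\ip{\bm g_i,\bm x_i}>(1+\delta)^3\,b$}\label{line:test}
\State Fix one such $i$, and let $s$ be the largest number $2^\ell$, $\ell\in\mathbb Z$, with $s\bm g_i\le\theta\bm q_i$ coordinate-wise
\State \textbf{Set} $\bm q_i\gets\bm q_i+s\bm g_i$ and $w_i\gets w_i+s$\label{line:raise}
\Else
\State \textbf{Return} $(\bm x,\bm p,\bm w)$
\EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

We call an execution of line~\ref{line:raise} a \emph{raise}. Asks and wages never decrease, so $\bm x$ is always a strictly positive point of $\F$. The step $s$ exists because line~\ref{line:test} forces $\bm g_i\neq\bm 0$. By the choice of $s$, a raise multiplies every ask by at most $1+\theta$, and some ask by more than $1+\theta/2$.

\paragraph{Correctness.}
Throughout the algorithm,
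\begin{equation}\label{eq:inv}
\ip{\bm q_i,\bm y}\le w_iD_i(\bm y)\qquad\text{for all agents $i$ and bundles }\bm y .
\end{equation}
Indeed, this holds at the start by~\eqref{eq:L}, and a raise adds to it the inequality $s\ip{\bm g_i,\bm y}\le sD_i(\bm y)$. Taking $\bm y=\bm e_j$ shows in particular that $q_{ij}\le Lw_i$.

\begin{lemma}\label{lem:correct}
If Algorithm~\ref{alg} returns, then its output is $\eps$-balanced.
\end{lemma}

\begin{proof}
(B1) follows from~\eqref{eq:inv}, since $\bm p\le\bm q_i$. For (B2), we combine \eqref{eq:tangent}, line~\ref{line:test} and~\eqref{eq:par}:
\[
w_iD_i(\bm x_i)\le(1+\delta)\,w_i\ip{\bm g_i,\bm x_i}\le(1+\delta)^4\,b\le(1+\eps/n)\,b.\qedhere
\]
\end{proof}

\paragraph{Polynomially Many Iterations.}
In the analysis we replace the lowest ask for each chore by a power mean of its asks:
\[
M_j:=\Big(\frac1n\sum_{k=1}^nq_{kj}^{-r}\Big)^{-1/r},\qquad\Phi:=\sum_{j=1}^mM_j .
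\]
Each $M_j$ is non-decreasing and 1-homogeneous in the asks. Keeping only the largest term of the sum shows that $M_j\le n^{1/r}p_j\le(1+\delta)p_j$. Since $p_j\le q_{ij}\le Lw_i$, we get
\begin{equation}\label{eq:upper}
\Phi\ \le\ (1+\delta)\,nb\ \le\ 2mL\,w_i\qquad\text{for every agent }i.
\end{equation}

\begin{lemma}\label{lem:progress}
If a raise by agent $i$ changes $w_i$ to $w_i'$ and $\Phi$ to $\Phi'$, then
$n\ln(\Phi'/\Phi)\ge(1+\delta)\ln(w_i'/w_i)$.
\end{lemma}

\begin{proof}
Fix a chore $j$, and let $a_k:=M_j/q_{kj}$ before the raise. The numbers $a_k^r$ have mean $1$, so the numbers $a_k^{r+1}$ have mean at least $1$, by Jensen's inequality. Hence, before the raise,
\[
\frac{\partial M_j}{\partial q_{ij}}\ =\ \frac1n\Big(\frac{M_j}{q_{ij}}\Big)^{r+1}\ \ge\ \frac{a_i^{r+1}}{\sum_ka_k^{r+1}}\ =\ x_{ij}.
\]
For $0\le t\le s$, let $\Phi(t)$ be the potential when agent $i$ asks $\bm q_i+t\bm g_i$. The symbols $\bm x$, $b$, $w_i$ and $\Phi$ keep their values from before the raise. Along this segment $M_j$ does not decrease, and no ask grows by more than a factor $1+\theta$. So the partial derivative above stays at least $x_{ij}/(1+\theta)^{r+1}$, and $\Phi(t)\le(1+\theta)\Phi$. Using~\eqref{eq:par} and~\eqref{eq:upper}, and then line~\ref{line:test}, we obtain
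\[
\frac{d}{dt}\ln\Phi(t)\ \ge\ \frac{\ip{\bm g_i,\bm x_i}}{(1+\theta)^{r+2}\,\Phi}\ \ge\ \frac{\ip{\bm g_i,\bm x_i}}{(1+\delta)^2\,nb}\ >\ \frac{1+\delta}{n\,w_i}.
\]
Now integrate over $[0,s]$, and use $s/w_i\ge\ln(1+s/w_i)=\ln(w_i'/w_i)$.
\end{proof}

\begin{lemma}\label{lem:count}
At all times $W:=\sum_i\ln w_i\le\frac n\delta\ln(2L^2)$, and Algorithm~\ref{alg} returns after $O\big(mn^4\eps^{-3}\log(2n)\log(2L)\big)$ raises.
\end{lemma}

\begin{proof}
At the start $W=0$ and the potential is $\Phi_0=m/L$. By~\eqref{eq:upper}, we always have $\Phi/\Phi_0\le2L^2w_i$ for each $i$. Summing Lemma~\ref{lem:progress} over the raises made so far therefore gives
\[
(1+\delta)\,W\ \le\ n\ln(\Phi/\Phi_0)\ \le\ n\ln(2L^2)+W ,
\]
which is the bound on $W$. Every ask starts at $1/L$ and is at most $Lw_i$, and each raise multiplies some ask by more than $1+\theta/2$. So after $T$ raises,
\[
T\ln(1+\theta/2)\ \le\ \sum_{i,j}\ln(Lq_{ij})\ \le\ mn\ln(L^2)+mW\ \le\ \frac{2mn}{\delta}\ln(2L^2).
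\]
Thus $T\le8mn\ln(2L^2)/(\delta\theta)$, where $1/\delta=8n/\eps$ and $1/\theta=O(\delta^{-2}\log(2n))$.
\end{proof}

\paragraph{Implementing Each Iteration in Polynomial Time.}
An iteration consists of $n$ gradient queries and polynomially many arithmetic operations, so only the size of the numbers needs checking. Since $g_{ij}\le D_i(\bm e_j)\le L$ and $q_{ij}\ge1/L$, every step satisfies $s>\theta/(2L^2)$. Every step is therefore an integer multiple of $\sigma$, the largest power of two not exceeding $\theta/(2L^2)$. By Claim~\ref{claim:tangent}, all asks and wages are then integer multiples of $\sigma\delta/(4L)$. They are at most $Le^W$, so by Lemma~\ref{lem:count} they have polynomially many bits. All other quantities are computed afresh from these in each iteration, and the exponent in line~\ref{line:x} is a polynomially bounded integer.

\paragraph{Final Result.}
We have shown that Algorithm~\ref{alg} runs in polynomial time. Lemmas~\ref{lem:balanced} and~\ref{lem:correct} now give the main theorem.

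\begin{theorem}\label{thm:main}
Let $D_1,\dots,D_n$ be convex, non-decreasing and 1-homogeneous, with an oracle for their partial derivatives. Suppose that they satisfy~\eqref{eq:L}, as $L$-well-behaved disutilities do. In time polynomial in $n$, $m$, $1/\eps$ and $\log L$, Algorithm~\ref{alg} returns an $\eps$-balanced triple $(\bm x,\bm p,\bm w)$. The pair $(\bm x,\bm p)$ is an $\eps$-CEEI in which every chore is allocated exactly.
\end{theorem}

\section{Linear Disutilities: Making Every Bundle Exactly Optimal}\label{sec:linear}

Here we use one outside result, due to Kozlov, Tarasov and Khachiyan~\cite{KTK80}: an exact rational minimizer of a convex quadratic function with rational coefficients, over a non-empty polytope given by rational inequalities, can be computed in polynomial time. It is applied in every iteration in~\cite{BCM22}. We apply it once.

\begin{theorem}\label{thm:linear}
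If $D_i(\bm y)=\sum_jD_{ij}y_j$ with rational $D_{ij}>0$, then an $\eps$-CEEI in which (2) and (3) hold exactly can be computed in time polynomial in $n$, $m$, $1/\eps$ and the bit size of the $D_{ij}$.
\end{theorem}

\begin{proof}
Scale so that $\min_{i,j}D_{ij}=1$. Then~\eqref{eq:L} holds with $L=\lceil\max_{i,j}D_{ij}\rceil$. Use Theorem~\ref{thm:main} to find an $\eps'$-balanced triple $(\bm x,\bm p,\bm w)$, where $\eps':=\eps^2/48$. Put $v_i:=w_i/b$, and compute a solution $\bm z$ of
\begin{equation}\label{eq:qp}
\min_{\bm z\in\F}\ \sum_i\big(v_iD_i(\bm z_i)\big)^2 .
\end{equation}
Condition~(3) holds exactly for $\bm z$. Let $u_i:=v_iD_i(\bm z_i)$. By (B1), $\sum_iu_i\ge\sum_i\ip{\bm p,\bm z_i}/b=n$. Comparing $\bm z$ with $\bm x$ and using (B2), $\sum_iu_i^2\le n(1+\eps'/n)^2\le n+3\eps'$. Hence
\begin{equation}\label{eq:u}
\sum_i(u_i-1)^2\le3\eps',\qquad\text{so that}\qquad|u_i-1|\le\eps/4\ \text{ for all }i.
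\end{equation}
The derivative of the objective in $z_{ij}$ is $2u_iv_iD_{ij}$. Define prices $p'_j:=\min_iu_iv_iD_{ij}>0$. If $z_{ij}>0$ then $i$ attains this minimum, since otherwise moving a little of chore $j$ to an agent who attains it would lower the objective. Therefore
\begin{equation}\label{eq:exact}
\ip{\bm p',\bm y}\le u_iv_iD_i(\bm y)\ \text{ for all bundles }\bm y,\qquad\ip{\bm p',\bm z_i}=u_iv_iD_i(\bm z_i)=u_i^2 .
\end{equation}
So $\ip{\bm p',\bm y}\ge\ip{\bm p',\bm z_i}$ implies $D_i(\bm y)\ge D_i(\bm z_i)$, and $(\bm z,\bm p')$ satisfies~(2) exactly. By~\eqref{eq:u}, the ratio of any two earnings is at least $\big(\frac{1-\eps/4}{1+\eps/4}\big)^2\ge(1-\eps/2)^2\ge1-\eps$, which is~(1).
\end{proof}

\section{Extending to Unequal Incomes and Higher Precision}\label{sec:ext}

Beyond its two theorems, \cite{BCM22} comments on unequal incomes, on the precision of conditions (2) and (3), and on linear mixed manna. We recover the first two below. We do not treat mixed manna, since the auction needs positive asks.

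\subsection{Unequal Incomes}

Suppose that agent $i$ should earn a rational share $\eta_i>0$ of the total, where $\sum_i\eta_i=1$. Condition~(1) then compares the ratios $\ip{\bm p,\bm x_i}/\eta_i$. Let $\eta:=\min_i\eta_i$, take $1/\delta=\lceil8/(\eps\eta)\rceil$, and replace $b$ by $\eta_inb$ in line~\ref{line:test}. On return, $w_iD_i(\bm x_i)\le B_i:=(1+\eps\eta)\eta_inb$. The non-negative numbers $B_i-\ip{\bm p,\bm x_i}$ sum to $\eps\eta nb\le\eps\min_iB_i$, so the proof of Lemma~\ref{lem:balanced} applies with $B_i$ in place of $B$. Lemma~\ref{lem:progress} becomes $\ln(\Phi'/\Phi)\ge(1+\delta)\eta_i\ln(w_i'/w_i)$, and summing as in Lemma~\ref{lem:count} gives $\eta W\le\sum_i\eta_i\ln w_i\le\ln(2L^2)/\delta$. The running time is thus polynomial in $1/\eta$ and the earlier parameters.

\subsection{Higher Precision in the Optimal Bundle Condition}

It is remarked in~\cite{BCM22} that for general disutilities the errors in (2) and (3) are inverse-exponential, with respect to prices that are shown to exist. Program~\eqref{eq:qp} gives this too. It is convex for general $D_i$, and its minimizer $\bm z$ still satisfies~\eqref{eq:u}. By monotonicity we may relax its constraints to $\sum_iz_{ij}\ge1$, and Slater's condition then provides multipliers $\bm p'\ge\bm 0$ such that $\bm z_i$ minimizes $\frac12(v_iD_i(\bm y))^2-\ip{\bm p',\bm y}$ over all bundles. Comparing $\bm z_i$ with its own multiples, and with the other bundles of the same disutility, gives~\eqref{eq:exact}.

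For small $\tau>0$, the ellipsoid method~\cite{GLS88} finds $\bm z'\in\F$ whose objective value is within $\tau^2$ of the minimum, in time polynomial in $\log(1/\tau)$ and the earlier parameters. Put $u_i':=v_iD_i(\bm z_i')$ and $\Delta_i:=u_iu_i'-\ip{\bm p',\bm z_i'}\ge0$. Since $\bm z$ and $\bm z'$ pay the same total, $\sum_i\Delta_i=\ip{\bm u,\bm u'-\bm u}$, and so
\[
\|\bm u'-\bm u\|_2^2+2\sum_i\Delta_i\ =\ \|\bm u'\|_2^2-\|\bm u\|_2^2\ \le\ \tau^2 .
\]
Hence in $(\bm z',\bm p')$ agent $i$ earns $u_i^2\pm O(\tau)$, and (1) holds with error $\eps+O(\tau)$. By~\eqref{eq:exact}, (2) holds with error $\max_i\Delta_i/(u_iu_i')=O(\tau^2)$. Condition~(3) holds exactly.

\end{document}
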